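\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}

\title[Doubling and conjugacy in cyclic extensions]
{Doubling and the conjugacy problem in cyclic extensions of one-ended hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martino's theorem that \(G\rtimes_\phi\Z\) has solvable conjugacy problem whenever \(G\) is a torsion-free one-ended hyperbolic group.

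The proof uses the canonical JSJ tree of \(G\) without refining or folding it. Doubling a suspended vertex group along its edge groups gives a group which is either closed-surface-by-cyclic or has monodromy of finite outer order. Each local question that we need is an instance of the conjugacy problem in this double. An argument about homeomorphisms of an interval then shows that only one direction in an edge group can fix a second edge at its non-elementary endpoint. With these two facts, conjugacy reduces to linear algebra in \(\Z^2\) for hyperbolic elements, and to connectivity in a finite graph for elliptic elements.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement and outline}

Hyperbolic groups have solvable conjugacy problem, but this property can be lost in an extension, even one of degree two \cite{CollinsMiller}. It is known to survive in cyclic extensions of finitely generated free groups \cite{BMMV} and of closed surface groups \cite{Preaux16}. We give a new and shorter proof of the following recent theorem.

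\begin{theorem}[Martino \cite{Martino}]\label{thm:main}
If \(\phi\) is an automorphism of a torsion-free one-ended hyperbolic group \(G\), then
\[
M=G\rtimes_\phi\langle t\rangle
\]
has solvable conjugacy problem.
\end{theorem}

Groups act on the right, and \(a^b=b^{-1}ab\). A group \(K\rtimes_\psi\Z\) is a \emph{suspension} of \(K\) with \emph{monodromy} \(\psi\), and its projection to \(\Z\) is the \emph{height}. The height on \(M\) is written \(\chi\).

Martino's proof follows the scheme of Pr\'eaux's work on three-manifolds \cite{Preaux06}. It starts from the action of \(M\) on the canonical JSJ tree of \(G\), refines the tree along Nielsen--Thurston reduction systems, and folds it until the action is acylindrical. The full solution sets of three local problems are then shown, for each type of vertex, to be effectively rational subsets of virtually abelian groups, and these sets are intersected.

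We start from the same tree and need none of the later steps. Call a path of length two centred at a non-elementary vertex a \emph{turn}. An element of \(M\) which fixes a turn is determined by its height. We combine this with two further observations.
\begin{enumerate}[(i)]
\item Adjoin to a vertex group one reflection for each incident edge. A turn is then encoded by a product of two reflections, and two turns lie in the same orbit exactly when these products are conjugate in the double of the vertex group.
\item Each edge group contains a single element which fixes every turn through that edge having non-trivial stabiliser.
\end{enumerate}
Together these decide whether two segments of the tree lie in the same orbit, which settles conjugacy of hyperbolic elements. The second also shows that a chain of conjugations between elliptic elements can only pass through a finite, computable list of elements of edge groups.

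Several ideas are borrowed. The treatment of finite outer monodromy is from \cite[\S2]{Martino}. Pr\'eaux uses doubles to decide conjugacy in a manifold with boundary, and conjugacy into the boundary \cite[Theorem~C and \S2.1]{Preaux16}; we add the encoding of turns. Our description of the double is a simple case of Davis's reflection construction \cite{Davis}. Observation (ii) is a translation number argument, related to the fractional Dehn twist coefficient \cite{HKM}. Chains of conjugations through edge groups are classical; see \cite[Theorem~3.1]{Preaux06}.

Section~\ref{sec:base} treats the two base cases, and Section~\ref{sec:JSJ} recalls the JSJ tree. Observations (i) and (ii) are proved in Sections~\ref{sec:double} and~\ref{sec:slope}, and the algorithm is given in Section~\ref{sec:conjugacy}.

\subsection{What is assumed}

Besides textbook facts about hyperbolic groups and trees \cite{BH,Serre}, we quote three results: the JSJ decomposition, the Bestvina--Feighn combination theorem, and Pr\'eaux's theorem on suspensions of closed surface groups. The last is a special case of Theorem~\ref{thm:main}, and is also quoted for that case in \cite{Martino}. No result of \cite{Martino} is assumed.

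\begin{remark}[Fixed data]\label{rem:data}
As in \cite{Martino}, the algorithm depends on \((G,\phi)\), and its input is a pair of words. We may therefore build in finitely many group elements, constants and subroutines for each orbit of vertices and edges of the JSJ tree. Moreover, an object which is known to exist and can be recognised, such as a conjugator or an expression of an element in given generators, can be found by exhaustive search. We use both principles freely.
\end{remark}

\section{Two base cases}\label{sec:base}
\subsection{Finite outer monodromy}

We include the short argument of \cite[\S2]{Martino}.

\begin{proposition}\label{prop:finite}
Let \(D\) be a suspension of a non-cyclic torsion-free hyperbolic group \(K\). If the monodromy has finite order in \(\Out(K)\), then \(D\) has solvable conjugacy problem.
\end{proposition}

\begin{proof}
A power of the monodromy is inner, so some \(z\in D\) of positive height centralises \(K\). For \(d\in D\), the commutator \([z,d]\) lies in \(K\) and centralises \(K\). It is trivial because \(K\) has trivial centre, so \(z\) is central in \(D\). The quotient \(D/\langle z\rangle\) contains \(K\) with finite index. It is therefore hyperbolic and has solvable conjugacy problem.

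If \(a^d=bz^k\) and \(a,b\) have the same height, then \(k=0\). Hence two elements of \(D\) are conjugate exactly when they have the same height and conjugate images in \(D/\langle z\rangle\).
\end{proof}

\subsection{Closed surfaces}

The second base case is due to Pr\'eaux.

\begin{theorem}[{\cite[Theorem~D]{Preaux16}}]\label{thm:surface}
Every suspension of the fundamental group of a closed surface, orientable or not, has solvable conjugacy problem.
\end{theorem}

\section{The canonical JSJ tree and its suspension}\label{sec:JSJ}
\subsection{The tree}

For a vertex or edge \(y\) of an \(M\)-tree, write \(M_y\) for its stabiliser and put \(G_y=M_y\cap G\).

\begin{theorem}[Bowditch, Guirardel--Levitt]\label{thm:JSJ}
The group \(M\) acts on a tree \(T\) whose vertices are divided into three invariant types, called elementary, rigid and QH, with the following properties.
\begin{enumerate}[(i)]
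\item The graph \(T/G\) is finite, and each edge has exactly one elementary endpoint.
\item If \(y\) is an edge or an elementary vertex, then \(G_y\cong\Z\). Otherwise \(G_y\) is a non-cyclic quasiconvex subgroup of \(G\).
\item If \(p\neq q\) are elementary vertices, then \(G_p\cap G_q=1\).
\item If \(x\) is rigid, then \(M_x\) has finite image in \(\Out(G_x)\).
\item If \(x\) is QH, then \(G_x=\pi_1(S)\) for a compact hyperbolic surface \(S\) with geodesic boundary, possibly non-orientable. The map \(e\mapsto G_e\) is a bijection from the edges at \(x\) to the stabilisers of the boundary lines of the universal cover \(\widetilde S\).
\end{enumerate}
\end{theorem}

\begin{proof}[References]
Take the canonical JSJ tree of \(G\), in its form as a tree of cylinders; see \cite[Theorem~0.1]{Bowditch}, \cite[\S3.3]{GL15} and \cite[Theorem~9.18]{GL17}. The action of \(G\) extends to \(\Aut(G)\), and \(M\) acts through its conjugation action on \(G\). Distinct elementary vertices are stabilised by distinct maximal cyclic subgroups, which gives (iii). Quasiconvexity is \cite[Proposition~1.2]{Bowditch}. For (iv), see \cite[\S4.1]{GL15} or \cite[\S5]{Levitt}.
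\end{proof}

If \(T\) is a point, then either \(\phi\) has finite outer order or \(G\) is a closed surface group, and Section~\ref{sec:base} applies. From now on we assume that \(T\) has an edge.

\begin{definition}
A \emph{segment} is an oriented geodesic of \(T\) joining two distinct elementary vertices. A \emph{turn} is a segment of length two. We write it as the ordered pair \((e,f)\) of its edges.
\end{definition}

Every segment is a concatenation of turns. By Theorem~\ref{thm:JSJ}(iii),
\begin{equation}\label{eq:height}
\text{an element of height zero which fixes a segment is trivial.}
\end{equation}

Since \(T/G\) is finite, each stabiliser \(M_y\) contains an element of positive height. Choosing one of least positive height, \(s_y\), we have
\[
M_y=G_y\rtimes\langle s_y\rangle .
\]
In particular, the stabiliser of an edge or an elementary vertex is \(\Z^2\) or the Klein bottle group, and has solvable conjugacy problem.

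\subsection{Computing in the tree}

Fix representatives of the \(M\)-orbits of vertices and edges. A vertex or edge is specified as \(y\cdot m\), where \(y\) is a representative and \(m\) is a word. The endpoints of the representative edges are part of the fixed data. The words \emph{elliptic} and \emph{hyperbolic}, applied to elements of \(M\), refer to the action on \(T\).

\begin{lemma}\label{lem:tree}
One can decide equality of vertices and of edges, and compute the geodesic between two vertices. Given \(u\in M\), one can decide whether it is elliptic or hyperbolic, and find accordingly a fixed vertex or an elementary vertex on its axis.
\end{lemma}

\begin{proof}
The normal form \(gt^n\) solves the word problem in \(M\). An element \(m\) lies in \(M_y\) exactly when \(k=\chi(m)/\chi(s_y)\) is an integer and \(ms_y^{-k}\in G_y\). This is decidable, since \(G_y\) is quasiconvex, hence undistorted, in \(G\). So equality is decidable, and geodesics can be found by search.

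For any vertex \(y\), the geodesic \([y,y\cdot u]\) has even length, so its midpoint \(y'\) is a vertex. It is fixed by \(u\) if \(u\) is elliptic, and lies on the axis otherwise \cite[I.6.4]{Serre}. In the second case \([y',y'\cdot u]\) lies on the axis and contains an elementary vertex.
\end{proof}

\section{Doubling a vertex group}\label{sec:double}
\subsection{The local problems}

In this section we prove the following.

\begin{proposition}\label{prop:local}
Let \(x\) be a non-elementary vertex. One can decide:
\begin{enumerate}[(i)]
\item whether two elements of \(M_x\) are conjugate in \(M_x\);
\item whether an element of \(M_x\) fixes an edge at \(x\);
\item whether two turns centred at \(x\) lie in the same \(M_x\)-orbit.
\end{enumerate}
\end{proposition}

\subsection{The double}

Put \(V=M_x\) and \(H=G_x\), and let \(\cE\) be the set of edges at \(x\). Let
\[
W=\langle\, r_e\ (e\in\cE)\mid r_e^2=1\,\rangle ,
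\]
and let \(W^+\) be the subgroup of words of even length. The group \(V\) acts on \(W\) by \(r_e^{\,a}=r_{e\cdot a}\). Inside \(V\ltimes W\), consider the normal subgroups
\[
D=V\ltimes W^+,\qquad K=H\ltimes W^+ .
\]
Since \(D/K\cong V/H\cong\Z\), the group \(D\) is a suspension of \(K\). The group \(V\ltimes W\) is generated by \(V\) and finitely many \(r_e\), and \(D\) has index two in it. Thus \(D\) is finitely generated, and elements such as \(r_er_f\) can be effectively written in its generators. Fix one of the generators \(r_e\) and call it \(r\).

Let \(\Theta\) be the Cayley tree of \(W\), in which \(w\) is joined to \(r_ew\) by an edge labelled \(e\). Then \(V\ltimes W\) acts on \(\Theta\), with \(V\) acting by conjugation and \(W\) by right multiplication. The stabiliser of the vertex \(1\) is \(V\), and it permutes the edges at \(1\) as it permutes \(\cE\).

\begin{lemma}\label{lem:double}
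If \(x\) is QH, with surface \(S\), then \(K\) is the fundamental group of the closed surface obtained by doubling \(S\) along its boundary. If \(x\) is rigid, then \(K\) is torsion-free hyperbolic, and some \(z\in V\) of positive height fixes every edge at \(x\) and centralises \(K\). In both cases \(D\) has solvable conjugacy problem.
\end{lemma}

\begin{proof}
The group \(K\) has two orbits of vertices in \(\Theta\), the even and the odd ones. They are represented by \(1\) and \(r\), with stabilisers \(H\) and \(H^r\). There is one orbit of edges for each \(H\)-orbit in \(\cE\). The edge from \(1\) to \(r_e\) has stabiliser \(G_e\). The element \(r_er\in K\) carries the vertex \(r_e\) to \(r\), and conjugates each \(h\in G_e\) to \(h^r\). So \(K\) is the fundamental group of a graph of groups made of two copies of \(H\), glued by the identity along one \(G_e\) from each orbit.

If \(x\) is QH, this is the fundamental group of the double of \(S\), by Theorem~\ref{thm:JSJ}(v), and Theorem~\ref{thm:surface} applies to \(D\).

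Suppose that \(x\) is rigid. The combination theorem \cite{BF}, in the form stated in \cite{Kapovich}, says that an acylindrical finite graph of hyperbolic groups with quasi-isometrically embedded edge groups has hyperbolic fundamental group. Our edge groups are cyclic, hence quasi-isometrically embedded. By \eqref{eq:height}, paths of length two in \(\Theta\) have trivial stabiliser in \(K\), so the splitting is acylindrical. Thus \(K\) is hyperbolic. It is torsion-free and non-cyclic because \(H\) is.

By Theorem~\ref{thm:JSJ}(iv), some \(z\in V\) of positive height centralises \(H\). For \(e\in\cE\) we have \(G_{e\cdot z}=G_e^{\,z}=G_e\neq1\), so \(e\cdot z=e\) by \eqref{eq:height}. Hence \(z\) centralises \(W\), and so centralises \(K\). The monodromy of \(D\) therefore has finite outer order, and Proposition~\ref{prop:finite} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
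We express each question as an instance of conjugacy in \(D\).

(i) Since \(V\) is a retract of \(D\), two elements of \(V\) are conjugate in \(V\) exactly when they are conjugate in \(D\).

(ii) We claim that \(a\in V\) fixes an edge at \(x\) exactly when \(a\) and \(a^r\) are conjugate in \(D\). The second condition says that \(a\) commutes with an element of the coset \(Dr\). If \(a\) fixes \(e\), then it commutes with \(r_e\in Dr\). Conversely, suppose that \(a\) commutes with \(bw\), where \(b\in V\) and \(w\in W\) has odd length. Projecting to \(V\) shows that \(a\) commutes with \(b\), so \(w^a=w\). As \(a\) permutes the generators of \(W\), it fixes each letter of the non-empty reduced word \(w\).

(iii) We claim that \((e,f)\) and \((e',f')\) lie in the same \(V\)-orbit exactly when \(r_er_f\) and \(r_{e'}r_{f'}\) are conjugate in \(D\). For \(a\in V\) we have \((r_er_f)^a=r_{e\cdot a}r_{f\cdot a}\). So it suffices to see that the \(W^+\)-conjugacy class of \(r_er_f\) determines the ordered pair \((e,f)\). The oriented axis of \(r_er_f\) in \(\Theta\) passes through \(1,\ r_f,\ r_er_f,\dots\). It enters every even vertex along an edge labelled \(e\) and leaves along one labelled \(f\). Since \(W^+\) preserves labels and parity, the claim follows.
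\end{proof}

\section{Stabilisers of turns}\label{sec:slope}
\subsection{The slope lemma}

Infinitely many turns begin with a given edge. The next lemma controls all their stabilisers at once.

\begin{lemma}[The slope lemma]\label{lem:slope}
There is an integer \(N>0\) such that, for every edge \(e\), with elementary endpoint \(p\), some \(z_e\in M_e\) of height \(N\) centralises \(G_p\) and fixes every turn \((e,f)\) whose stabiliser in \(M\) is non-trivial.
\end{lemma}

\begin{proof}
It is enough to find, for each representative edge \(e\), an element \(z\in M_e\) of positive height which fixes all such turns. Indeed, even powers of \(z\) centralise \(G_p\cong\Z\). Suitable even powers of these finitely many elements have a common height \(N\), and their conjugates serve for the other edges.

Let \(x\) be the non-elementary endpoint of \(e\). If \(x\) is rigid, Lemma~\ref{lem:double} provides \(z\). Suppose that \(x\) is QH, and keep the notation of Section~\ref{sec:double}. Then \(K\) is the fundamental group of the doubled hyperbolic surface, so \(\partial K=\partial\mathbb H^2\) is a circle. The conjugation action of \(V\) on \(K\) induces an action on this circle by homeomorphisms.

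For \(f\in\cE\), let \(\partial f\) be the pair of endpoints of the axis of \(G_f\), so that \((\partial f)\cdot a=\partial(f\cdot a)\) for \(a\in V\). These axes are the boundary lines of the convex set \(\widetilde S\subset\mathbb H^2\). Hence the pairs \(\partial f\) are disjoint, and those with \(f\neq e\) all lie in one component \(I\) of \(\partial K\setminus\partial e\). In particular, \(M_e\) preserves the interval \(I\).

Let \(c\) generate \(G_e\), and let \(A\) be its centraliser in \(M_e\), which has index at most two. Then \(A\) fixes both ends of \(I\), and so acts on \(I\) by increasing homeomorphisms. Since \(c\) has no fixed point in \(I\), we obtain the following.

\smallskip
\noindent\emph{Two elements of \(A\) which have the same height, and which each fix a point of \(I\), are equal.}
\smallskip

To see this, write them as \(a\) and \(ac^j\), and let \(a\) fix \(\xi\in I\). Then \(\xi\cdot(ac^j)^k=\xi\cdot c^{jk}\) for all \(k\in\Z\). If \(j\neq0\), this orbit accumulates at both ends of \(I\), so the increasing map \(ac^j\) has no fixed point in \(I\). Hence \(j=0\).

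If no turn \((e,f)\) has non-trivial stabiliser, take \(z=s_e\). Otherwise, by \eqref{eq:height}, we can choose \(z\in A\) of positive height fixing some turn \((e,f_0)\). Being increasing, \(z\) fixes both points of \(\partial f_0\). Now let \(b\neq1\) fix any turn \((e,f)\). By \eqref{eq:height} it has non-zero height, so after replacing it by a power we have \(b\in A\) and \(\chi(b)=k\chi(z)\) with \(k>0\). As \(b\) fixes both points of \(\partial f\), the italicised statement gives \(b=z^k\). Every periodic point of an increasing homeomorphism is fixed. So \(z\) fixes \(\partial f\), and therefore fixes \(f\).
\end{proof}

We add \(N\), and the elements \(z_e\) for the representative edges, to the fixed data. An element \(z_e\) can then be computed for any given edge.

\section{Deciding conjugacy}\label{sec:conjugacy}
\subsection{Hyperbolic elements}

We first solve the orbit problem for segments. Unlike the conjugacy problem, it may be solved in a subgroup of finite index.

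\begin{lemma}\label{lem:segments}
One can decide whether two segments lie in the same \(M\)-orbit.
\end{lemma}

\begin{proof}
Let \(M'=\chi^{-1}(N\Z)\). The \(M\)-orbit of a segment \(\sigma\) is the union of the \(M'\)-orbits of \(\sigma\cdot t^i\) for \(0\leq i<N\), so it suffices to treat \(M'\). If \(p\) is an elementary vertex and \(e\) is an edge at \(p\), then
\[
M'_p=G_p\times\langle z_e\rangle\cong\Z^2,
\]
and coordinates in this group are computable.

We show by induction on length that we can compute a generator, possibly trivial, of the \(M'\)-stabiliser of a segment, and decide whether two segments of that length lie in the same \(M'\)-orbit.

Consider first a turn \((e,f)\). By \eqref{eq:height} and Lemma~\ref{lem:slope}, its \(M'\)-stabiliser is \(\langle z_e\rangle\) if \(z_e\) fixes \(f\), and is trivial otherwise. The group \(M'\) is the suspension of \(G\) by \(\phi^N\), and its action on \(T\) has all the properties in Theorem~\ref{thm:JSJ}. So Proposition~\ref{prop:local} holds for \(M'\). To compare two turns, check that their centres lie in the same \(M'\)-orbit, move both centres to its representative, and apply part (iii) of that proposition.

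Write a longer segment as \(\sigma=\rho\tau\), where \(\tau\) is its last turn, and let \(p\) be the vertex where \(\rho\) and \(\tau\) meet. By induction we know the stabilisers \(\langle a\rangle\) of \(\rho\) and \(\langle b\rangle\) of \(\tau\). The stabiliser of \(\sigma\) is \(\langle a\rangle\cap\langle b\rangle\), which we compute in \(M'_p\cong\Z^2\).

Let \(\sigma'=\rho'\tau'\) have the same length. By induction we can test whether \(\rho'\) is in the orbit of \(\rho\) and \(\tau'\) is in the orbit of \(\tau\). If either test fails, the answer is no. Otherwise translate \(\sigma'\) so that \(\rho'=\rho\), and find \(m\in M'\) with \(\tau\cdot m=\tau'\). Both turns start at \(p\), so \(m\in M'_p\). The elements carrying \(\sigma\) to \(\sigma'\) form the set \(\langle a\rangle\cap\langle b\rangle m\). This is non-empty exactly when \(m\in\langle a,b\rangle\), which is decidable in \(\Z^2\).
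\end{proof}

\begin{proposition}\label{prop:hyperbolic}
One can decide whether two hyperbolic elements \(u,v\in M\) of the same height are conjugate.
\end{proposition}

\begin{proof}
Find elementary vertices \(p\) on the axis of \(u\) and \(q_0\) on the axis of \(v\). We claim that \(u\) and \(v\) are conjugate exactly when the segments
\[
[p,\,p\cdot u^2]\qquad\text{and}\qquad[q,\,q\cdot v^2]
\]
lie in the same \(M\)-orbit for some elementary vertex \(q\) of \([q_0,q_0\cdot v]\). There are finitely many such \(q\), so Lemma~\ref{lem:segments} then completes the proof.

If \(u^m=v\), then \(q=p\cdot m\) lies on the axis of \(v\), and \(m\) carries the first segment to the second. Multiplying \(m\) on the right by a power of \(v\) puts \(q\) in \([q_0,q_0\cdot v]\).

Conversely, suppose that \(m\) carries the first segment to the second. It matches their endpoints and their midpoints, so \(q\cdot(u^m)^i=q\cdot v^i\) for \(i=1,2\). Hence \(u^mv^{-1}\) fixes both \(q\) and \(q\cdot v\). It has height zero, so \(u^m=v\) by \eqref{eq:height}.
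\end{proof}

\subsection{Elliptic elements}

A \emph{marked vertex} or \emph{marked edge} is a pair \((y,a)\), where \(y\) is a vertex or edge and \(a\in M_y\). The group \(M\) acts on these by \((y,a)\cdot m=(y\cdot m,a^m)\), and we write \([y,a]\) for the orbit. Equality of orbits of marked vertices reduces to conjugacy in vertex groups. It is therefore decidable, by Proposition~\ref{prop:local}(i) in the non-elementary case.

\begin{lemma}\label{lem:list}
Given \(n\in\Z\), one can compute a finite set \(L_n\) of marked edges with the following property. If \(a\) has height \(n\) and fixes a turn containing the edge \(e\), then the orbit \([e,a]\) meets \(L_n\).
\end{lemma}

\begin{proof}
We may assume that \(e\) is a representative edge and, after reversing the turn if necessary, that it is the first edge of the turn. Then
\begin{equation}\label{eq:root}
a^N=z_e^{\,n}.
\end{equation}
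This is clear if \(a=1\). Otherwise \(z_e\) fixes the turn by Lemma~\ref{lem:slope}, and \eqref{eq:height} applies to \(a^Nz_e^{-n}\).

Write \(M_e=\langle c\rangle\rtimes\langle s\rangle\) with \(s=s_e\). It has elements of height \(n\) only if \(k=n/\chi(s)\) is an integer, and they are then the elements \(c^js^k\) with \(j\in\Z\). If \(s^k\) inverts \(c\), each of these is conjugate by a power of \(c\) to \(s^k\) or \(cs^k\), and we put \((e,s^k)\) and \((e,cs^k)\) in \(L_n\). If \(s^k\) commutes with \(c\), then \eqref{eq:root} reads \(c^{jN}=z_e^{\,n}s^{-kN}\). We write the right-hand side as a power of \(c\) and solve for \(j\). There is at most one solution, and if there is one we put \((e,c^js^k)\) in \(L_n\).
\end{proof}

\begin{proposition}\label{prop:elliptic}
One can decide whether two elliptic elements \(u,v\in M\) of the same height \(n\) are conjugate.
\end{proposition}

\begin{proof}
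Find a vertex fixed by \(u\). If it is non-elementary, Proposition~\ref{prop:local}(ii) decides whether \(u\) fixes an edge there. So we either find an elementary vertex fixed by \(u\), or learn that \(u\) fixes just one vertex, which is non-elementary. Do the same for \(v\). If the outcomes differ, the elements are not conjugate. If they have unique fixed vertices \(x\) and \(x'\), they are conjugate exactly when \([x,u]=[x',v]\).

It remains to treat the case where \(u\) and \(v\) fix elementary vertices \(p\) and \(q\). We construct a finite graph \(\Gamma\) whose vertices are orbits of marked vertices. For each \((e,a)\in L_n\), where \(e\) has endpoints \(y\) and \(y'\), take the vertices \([y,a]\) and \([y',a]\) and join them by an edge. Add the vertices \([p,u]\) and \([q,v]\) if they are not already present. Since equality of these orbits is decidable, \(\Gamma\) is computable.

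We claim that \(u\) and \(v\) are conjugate exactly when \([p,u]\) and \([q,v]\) lie in the same component of \(\Gamma\). The conjugacy class of the marking element is constant on each component, which proves one direction. Conversely, suppose that \(u=v^m\). Then \(u\) fixes the geodesic from \(p\) to \(q\cdot m\), which is a point or a concatenation of turns. By Lemma~\ref{lem:list}, the orbit \([e,u]\) meets \(L_n\) for each edge \(e\) of this geodesic. So the geodesic gives a path in \(\Gamma\) from \([p,u]\) to \([q\cdot m,u]=[q,v]\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If \(T\) is a point, use Proposition~\ref{prop:finite} or Theorem~\ref{thm:surface}. Otherwise, given \(u,v\in M\), compute their heights and use Lemma~\ref{lem:tree} to determine whether each is elliptic or hyperbolic. If their heights or their types differ, they are not conjugate. If both agree, Proposition~\ref{prop:hyperbolic} or Proposition~\ref{prop:elliptic} decides the question. \qed

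\end{document}
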